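\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathfrak{g}}
\newcommand{\Der}{\mathfrak{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ch}{\check{e}}
\newcommand{\too}{\longrightarrow}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]

\title{Lie bialgebra structures on oscillator Lie algebras:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boucetta and Medina described the Lie bialgebra structures on an oscillator Lie algebra, together with the solutions of the Yang-Baxter equations, under a genericity condition on the frequencies. We give a short proof of their classification which uses only elementary symplectic linear algebra and involves no case distinction. The proof makes no use of the genericity condition, so the classification holds unchanged on every oscillator Lie algebra.
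\end{abstract}

\section{Introduction and main results}

By a theorem of Drinfeld \cite{dr}, Poisson-Lie structures on a simply connected Lie group correspond to Lie bialgebra structures on its Lie algebra $\G$. Write $u\cdot\rho$ for the adjoint action of $u\in\G$ on a multivector $\rho$. A \emph{Lie bialgebra structure} is a linear map $\xi:\G\too\wedge^2\G$ with two properties:
\begin{enumerate}
\item it is a 1-cocycle, that is,
\begin{equation}\label{cocycle}
\xi([u,v])=u\cdot\xi(v)-v\cdot\xi(u),\qquad u,v\in\G;
\end{equation}
\item the formula $[\al,\be]^*(u)=\xi(u)(\al,\be)$ defines a Lie bracket on $\G^*$.
\end{enumerate}
Each $\rho\in\wedge^2\G$ gives a 1-cocycle $\partial\rho:u\mapsto u\cdot\rho$, called a \emph{coboundary}. It is a Lie bialgebra structure exactly when the Schouten bracket $[\rho,\rho]$ is invariant under $\G$ (see \cite{dr}). This condition is the \emph{generalized Yang-Baxter equation}, and the stronger condition $[\rho,\rho]=0$ is the \emph{classical Yang-Baxter equation}.

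Szymczak and Zakrzewski \cite{sz} classified these structures on Heisenberg algebras. Oscillator algebras are extensions of Heisenberg algebras by a derivation, and are of interest because they carry invariant Lorentzian metrics \cite{medina}. Ballesteros and Herranz \cite{bh} treated the one of dimension four. In arbitrary dimension, the classification was obtained by Boucetta and Medina \cite{bm} for generic frequencies, and it is applied in that form in \cite{abbbs}. More recently, the classical Yang-Baxter equation has been studied for arbitrary frequencies by Bahayou \cite{bah2} and by Arsie and Valencia \cite{av}.

The purpose of this paper is to give a simpler proof of the classification of \cite{bm}. We first fix the notation, which follows that paper.

Let $\la=(\la_1,\ldots,\la_n)$ with $0<\la_1\leq\ldots\leq\la_n$. The \emph{oscillator Lie algebra} $\G_\la$ is the real Lie algebra $\R e_{-1}\oplus\R e_0\oplus S$, where $S$ has a basis $\{e_i,\ch_i\}_{i=1,\ldots,n}$, the element $e_0$ is central, and
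$$[e_{-1},e_i]=\la_i\ch_i,\qquad[e_{-1},\ch_i]=-\la_ie_i,\qquad[u,v]=\om(u,v)e_0\quad(u,v\in S).$$
Here $\om$ is the symplectic form on $S$ with $\om(e_i,\ch_j)=\delta_{ij}$ and $\om(e_i,e_j)=\om(\ch_i,\ch_j)=0$. In \cite{bm}, $\G_\la$ is called \emph{generic} when the $\la_i$ are distinct and $\la_k\neq\la_i+\la_j$ for all $i<j<k$.

Put $D=\ad_{e_{-1}}$. It has image $S$, it is invertible on $S$, and
\begin{equation}\label{D}
\om(Du,v)=-\om(u,Dv),\qquad\om(w,Dw)>0\qquad(u,v,w\in S,\ w\neq0).
\end{equation}

\noindent{\bf Notations.} Forms on $S$ and endomorphisms of $S$ are extended to $\G_\la$ by zero on $e_{-1}$ and $e_0$. This gives $\G_\la^*=\R e_{-1}^*\oplus\R e_0^*\oplus S^*$. We use the convention $(x\wedge y)(\al,\be)=\al(x)\be(y)-\al(y)\be(x)$. For an endomorphism $A$, we put
$$A^*\al=\al\circ A,\qquad A^\dag(x\wedge y)=Ax\wedge y+x\wedge Ay.$$
For bivectors $r,s$, we define $r_\#$ by $\be(r_\#\al)=r(\al,\be)$ and the bivector $\om_{r,s}$ by
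$$\om_{r,s}(\al,\be)=\tfrac12\bigl(\om(r_\#\al,s_\#\be)+\om(s_\#\al,r_\#\be)\bigr).$$
Finally, $\Der$ is the space of derivations of $\G_\la$ which commute with $D$ and vanish on $e_{-1}$ and $e_0$. Such a derivation preserves $S=\mathrm{Im}\,D$. Hence $\Der$ consists of the endomorphisms $J$ of $S$ with $JD=DJ$ and $\om(Ju,v)=-\om(u,Jv)$. In particular $D\in\Der$.

\begin{theo}\label{main1}
Let $\G_\la$ be any oscillator Lie algebra. The Lie bialgebra structures on $\G_\la$ are exactly the maps
$$\xi(u)=\ad_u^\dag r+2e_0\wedge(J+\ad_{u_0})(u),$$
where $r\in\wedge^2S$, $u_0\in S$ and $J\in\Der$ satisfy
\begin{equation}\label{quad}
\om_{r,D^\dag r}-J^\dag D^\dag r=0.
\end{equation}
For such a structure, $e_{-1}^*$ is central in $\G_\la^*$ and, for $\al,\be\in S^*$,
\begin{equation}\label{dual}
\left\{\begin{array}{l}
[e_0^*,\al]^*=2J^*\al-2(D^*\al)(u_0)\,e_{-1}^*+i_{r_\#\al}\om,\\[2pt]
{[\al,\be]^*}=(D^\dag r)(\al,\be)\,e_{-1}^*.
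\end{array}\right.
\end{equation}
\end{theo}

\begin{theo}\label{main2}
Let $\G_\la$ be any oscillator Lie algebra. In the following, $c$ ranges over $\R$, $q$ over $S$ and $r$ over $\wedge^2S$.
\begin{enumerate}
\item The solutions of the generalized Yang-Baxter equation are the bivectors $2c\,e_0\wedge e_{-1}+e_0\wedge q+r$ with
$$\om_{r,D^\dag r}+c\,D^\dag D^\dag r=0.$$
\item The solutions of the classical Yang-Baxter equation are the bivectors $c\,e_0\wedge e_{-1}+e_0\wedge q+r$ with
$$\om_{r,r}+c\,D^\dag r=0.$$
\end{enumerate}
\end{theo}

We add some comments on these statements and their proofs.
\begin{enumerate}
\item For generic $\G_\la$, these are Theorems 1.1 and 1.2 of \cite{bm}. The proof given there follows eight families of coefficients of $\xi$ through five propositions and a lemma. Genericity is needed for an eigenvalue discussion of a $4\times4$ matrix and for the final linear systems. We know of no other proof of Theorem \ref{main1}, and of no earlier treatment of its non-generic case.

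\item Here we subtract a coboundary so that $\xi$ commutes with $D$. Its restriction to $S$ then has three components, and two of them vanish by symmetry. The Jacobi identity is used only afterwards, through its values on two vectors. No result of \cite{bm} is used.

\item The tools are classical. The reduction to cocycles commuting with $D$ is an elementary case of the method of Hochschild and Serre \cite{hs}. Bahayou \cite[Theorem 4.1]{bah1} made a reduction of this kind for Lie bialgebras on flat Lie algebras. We also use the vanishing of a 3-tensor which is skew in one pair of arguments and symmetric in another, familiar from the uniqueness of the Levi-Civita connection.

\item We claim no novelty for the removal of genericity in the second part of Theorem \ref{main2}. By \cite[Proposition 6.4]{bah2}, a solution of the classical equation has no component in $e_{-1}\wedge S$, whatever the frequencies. The classification of these solutions in \cite{av} allows repeated and resonant frequencies.

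\item The results of \cite{bm} on the metrics of dual groups (Theorem 1.3 there) are independent of the classification and are not discussed here.
\end{enumerate}

Section \ref{bialgebra} contains the proofs of Theorems \ref{main1} and \ref{main2}. Section \ref{examples} identifies the coboundaries and gives a non-generic example.

\section{Lie bialgebra structures on oscillator Lie algebras}\label{bialgebra}

For an endomorphism $A$ of $S$, define its adjoint $A'$ by $\om(Au,v)=\om(u,A'v)$. Thus $D'=-D$.

For $r\in\wedge^2S$, define an endomorphism $\widehat r$ of $S$ by $v\cdot r=e_0\wedge\widehat r\,v$. Explicitly,
\begin{equation}\label{hat}
\widehat{x\wedge y}\;v=\om(v,x)y-\om(v,y)x.
\end{equation}
So $r\mapsto\om(\,\cdot\,,\widehat r\,\cdot\,)$ is the identification, by means of $\om$, of $\wedge^2S$ with the skew bilinear forms on $S$. Equivalently, $r\mapsto\widehat r$ is a bijection from $\wedge^2S$ onto the endomorphisms $B$ of $S$ with $B'=B$. From (\ref{D}) and (\ref{hat}) we also get $\widehat{D^\dag r}=[D,\widehat r\,]$.

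Every bivector on $\G_\la$ can be written uniquely as
\begin{equation}\label{rho}
\rho=a\,e_{-1}\wedge e_0+e_{-1}\wedge w+e_0\wedge q+r,\qquad a\in\R,\quad w,q\in S,\quad r\in\wedge^2S.
\end{equation}
The element $e_0$ acts by zero and, for $v\in S$,
\begin{align}
e_{-1}\cdot\rho&=e_{-1}\wedge Dw+e_0\wedge Dq+D^\dag r,\label{act1}\\
v\cdot\rho&=w\wedge Dv+\om(v,w)\,e_{-1}\wedge e_0+e_0\wedge(aD+\widehat r\,)v.\label{act2}
\end{align}

\begin{pr}\label{pr1}
Every 1-cocycle $\xi:\G_\la\too\wedge^2\G_\la$ is the sum of a coboundary and a 1-cocycle $\eta$ such that
\begin{equation}\label{normal}
\eta\circ D=D^\dag\circ\eta,\qquad\eta(e_{-1})=\eta(e_0)=0.
\end{equation}
\end{pr}

\noindent{\bf Proof.} We first check that a bivector $\rho$ with $\partial\rho=0$ is zero. By (\ref{act1}), $w=q=0$, and by (\ref{act2}), $aD+\widehat r=0$. Taking adjoints gives $-aD+\widehat r=0$, so $a=0$ and $r=0$.

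The operator $D$ is skew for the Euclidean product which makes the given basis of $\G_\la$ orthonormal. Hence the induced operator $L\xi=D^\dag\circ\xi-\xi\circ D$ is skew for the induced Euclidean product on $\mathrm{Hom}(\G_\la,\wedge^2\G_\la)$. On the space $Z$ of 1-cocycles, (\ref{cocycle}) with $u=e_{-1}$ reads
$$L\xi=\partial(\xi(e_{-1})).$$
So $L(Z)$ consists of coboundaries. In particular $L$ preserves $Z$ and, being skew, gives $Z=L(Z)\oplus(Z\cap\ker L)$.

Let $\eta\in Z\cap\ker L$. Then $\partial(\eta(e_{-1}))=L\eta=0$, and (\ref{cocycle}) with $v=e_0$ gives $\partial(\eta(e_0))=0$. By the first paragraph, $\eta(e_{-1})=\eta(e_0)=0$.\hfill$\square$

\begin{pr}\label{pr2}
A 1-cocycle $\eta$ satisfying (\ref{normal}) has the form $\eta=\partial r+2e_0\wedge J$ with $r\in\wedge^2S$ and $J\in\Der$.
\end{pr}

\noindent{\bf Proof.} Since $S=D(S)$, the space $\eta(S)$ lies in the image of $D^\dag$. By (\ref{act1}), its elements have no term in $e_{-1}\wedge e_0$. Thus
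$$\eta(v)=e_{-1}\wedge Av+e_0\wedge Bv+\phi(v),\qquad v\in S,$$
where $\phi:S\too\wedge^2S$ is linear and $A,B$ are endomorphisms of $S$. By (\ref{normal}), $A$ and $B$ commute with $D$. For $u,v\in S$ we have $\eta([u,v])=0$, so (\ref{cocycle}) says that
$$u\cdot\eta(v)=Av\wedge Du+\om(u,Av)\,e_{-1}\wedge e_0+e_0\wedge\widehat{\phi(v)}\,u$$
is symmetric in $u$ and $v$. Each of the three terms is then symmetric.

The symmetry of the second term means that $A'=-A$. Applying $\om$ to the first term gives $\om(Av,Du)=\om(Au,Dv)$, that is, $-\om(v,ADu)=\om(v,DAu)$. Hence $-AD=DA=AD$, and $A=0$.

By the symmetry of the third term, $T(x,u,v)=\om(x,\widehat{\phi(v)}\,u)$ is symmetric in $(u,v)$. It is also skew in $(x,u)$. Therefore
$$T(x,u,v)=-T(u,v,x)=T(v,x,u)=-T(x,u,v),$$
so $T=0$ and $\phi=0$.

Finally, $B'$ commutes with $D$ because $B$ does. Write $B=\widehat r+2J$, where $\widehat r=\frac12(B+B')$ and $J=\frac14(B-B')$. Then $J\in\Der$, and $D^\dag r=0$ since $[D,\widehat r\,]=0$. The maps $\eta$ and $\partial r+2e_0\wedge J$ agree on $S$, and both vanish on $e_{-1}$ and $e_0$.\hfill$\square$

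\medskip
Thus every 1-cocycle is $\partial\rho+2e_0\wedge J$ for some $\rho\in\wedge^2\G_\la$ and $J\in\Der$. Expand $\rho$ as in (\ref{rho}) and note that
\begin{equation}\label{absorb}
\partial(e_{-1}\wedge e_0)=e_0\wedge D,\qquad\partial(e_0\wedge q)=-e_0\wedge\ad_q.
\end{equation}
Absorbing $\frac a2D$ into $J$ and putting $u_0=-\frac12q$, we find that every 1-cocycle has the form
\begin{equation}\label{general}
\xi=\partial(e_{-1}\wedge w+r)+2e_0\wedge(J+\ad_{u_0}),\qquad w,u_0\in S,\quad r\in\wedge^2S,\quad J\in\Der.
\end{equation}
Conversely, each map (\ref{general}) is a 1-cocycle, because $e_0$ is central and $J+\ad_{u_0}$ is a derivation.

It remains to impose the Jacobi identity. Extend $\xi$ to the antiderivation $d$ of $\wedge\G_\la$, so that $dx=\xi(x)$ and $d(x\wedge y)=dx\wedge y-x\wedge dy$ for $x,y\in\G_\la$. Then $(d^2u)(\al,\be,\ga)$ is the cyclic sum of $[[\al,\be]^*,\ga]^*(u)$. Hence the Jacobi identity is equivalent to $d^2=0$ on $\G_\la$.

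\begin{Le}\label{jacobi}
The 1-cocycle (\ref{general}) is a Lie bialgebra structure if and only if $w=0$ and (\ref{quad}) holds.
\end{Le}

\noindent{\bf Proof.} Put $M=\widehat r+2J$. By (\ref{act1}) and (\ref{act2}), we have $de_0=0$ and
\begin{equation}\label{values}
\left\{\begin{array}{rcl}
de_{-1}&=&e_{-1}\wedge Dw+D^\dag r-2e_0\wedge Du_0,\\[2pt]
dv&=&w\wedge Dv+\om(v,w)\,e_{-1}\wedge e_0+e_0\wedge Mv,\qquad v\in S.
\end{array}\right.
\end{equation}
In particular $dw=w\wedge Dw+e_0\wedge Mw$, so
$$d^2w=dw\wedge Dw-w\wedge d(Dw)-e_0\wedge d(Mw).$$
Only the middle term can involve $e_{-1}$, and it contributes $\om(w,Dw)\,e_{-1}\wedge e_0\wedge w$. By (\ref{D}), the equation $d^2w=0$ forces $w=0$.

Suppose now that $w=0$. Then $dv=e_0\wedge Mv$ for $v\in S$, and therefore
\begin{equation}\label{ds}
d(e_0\wedge v)=0,\qquad ds=e_0\wedge M^\dag s\qquad(v\in S,\ s\in\wedge^2S).
\end{equation}
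It follows that $d^2$ vanishes on $\R e_0\oplus S$ and that $d^2e_{-1}=e_0\wedge M^\dag D^\dag r$. So the Jacobi identity is equivalent to $M^\dag D^\dag r=0$.

To see that this is (\ref{quad}), observe that $\widehat r^{\,*}\al=i_{r_\#\al}\om$ by (\ref{hat}). For $s\in\wedge^2S$, this gives
$$(\widehat r^{\,\dag}s)(\al,\be)=s(i_{r_\#\al}\om,\be)+s(\al,i_{r_\#\be}\om)=-\om(r_\#\al,s_\#\be)-\om(s_\#\al,r_\#\be).$$
Hence
\begin{equation}\label{M}
M^\dag s=-2(\om_{r,s}-J^\dag s),
\end{equation}
and we take $s=D^\dag r$.\hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{main1}.} The 1-cocycles are the maps (\ref{general}), so the first assertion is Lemma \ref{jacobi}. For $w=0$, the values (\ref{values}) do not involve $e_{-1}$, so $e_{-1}^*$ is central. For $\al,\be\in S^*$, they give
$$[\al,\be]^*=(D^\dag r)(\al,\be)\,e_{-1}^*,\qquad[e_0^*,\al]^*=M^*\al-2\al(Du_0)\,e_{-1}^*.$$
Since $M^*\al=i_{r_\#\al}\om+2J^*\al$, this is (\ref{dual}).\hfill$\square$

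\bigskip
\noindent{\bf Proof of Theorem \ref{main2}.} Write $\rho$ as in (\ref{rho}). By (\ref{absorb}), $\partial\rho$ is the cocycle (\ref{general}) with $J=\frac a2D$ and $u_0=-\frac12q$.
\begin{enumerate}
\item By Lemma \ref{jacobi}, $\rho$ solves the generalized equation if and only if $w=0$ and $\om_{r,D^\dag r}-\frac a2D^\dag D^\dag r=0$. Put $a=-2c$.

\item A solution of the classical equation solves the generalized one, so we may assume that $\rho=c\,e_0\wedge e_{-1}+e_0\wedge q+r$. Then $J=-\frac c2D$. The Schouten bracket is given by
$$[x\wedge y,\rho]=x\wedge(y\cdot\rho)-(x\cdot\rho)\wedge y=-d(x\wedge y).$$
Using (\ref{values}), (\ref{ds}) and (\ref{M}), we obtain
$$[\rho,\rho]=-d\rho=c\,e_0\wedge D^\dag r-e_0\wedge M^\dag r=2e_0\wedge(\om_{r,r}+c\,D^\dag r).$$
The last factor lies in $\wedge^2S$, so $[\rho,\rho]=0$ exactly when that factor vanishes.\hfill$\square$
\end{enumerate}

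\section{Examples}\label{examples}

\begin{enumerate}
\item By (\ref{values}), a 1-cocycle determines $w$, $u_0$ and $M$. It therefore determines $r$ and $J$, since $\widehat r=\frac12(M+M')$ and $J=\frac14(M-M')$. In view of (\ref{absorb}), it is a coboundary exactly when $J\in\R D$. Hence
$$H^1(\G_\la,\wedge^2\G_\la)\simeq\Der/\R D.$$
For $n=1$ we have $\Der=\R D$, which recovers the result of \cite{bh} that every Lie bialgebra structure in dimension four is a coboundary. For $n\geq2$, the space $\Der$ contains the rotations of the individual planes $\mathrm{span}\{e_i,\ch_i\}$. So $r=0$ and $J\notin\R D$ give structures which are not coboundaries.

\item Take $\la=(1,1)$, which is not generic. Put $r=e_1\wedge e_2$ and define $J\in\Der$ by
$$Je_1=e_2,\qquad Je_2=-e_1,\qquad J\ch_1=\ch_2,\qquad J\ch_2=-\ch_1.$$
Then $D^\dag r=\ch_1\wedge e_2+e_1\wedge\ch_2$. By (\ref{hat}), $\widehat r\,\ch_1=-e_2$, $\widehat r\,\ch_2=e_1$ and $\widehat r\,e_1=\widehat r\,e_2=0$. Both $\widehat r^{\,\dag}$ and $J^\dag$ annihilate $D^\dag r$, so (\ref{quad}) holds by (\ref{M}). Thus $\partial r+2e_0\wedge J$ is a Lie bialgebra structure which is not a coboundary. Here $J$ mixes the two planes, which cannot happen when the frequencies are distinct.
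\end{enumerate}

\end{document}
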